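\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Hom{\mathrm{Hom}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\q{/\!\!/}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\title[Character Varieties are Topologically Rigid]{Character Varieties of Free Groups are Topologically Rigid but do not always Determine the Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the character varieties $\X(F_g,G)$ of free groups, for all connected reductive complex groups $G$ and all $g\geqslant 3$, and also for $g=2$ when $G$ has no simple factor of rank one. Two such varieties are isomorphic as soon as they are homeomorphic. For non-abelian $G$, the topological space determines $g$, and it determines $G$ up to the $g$--torsion of an explicit finite class group. In particular it determines $G$ when $G$ is simple, simply connected or adjoint. On the other hand, $\GL_n(\C)$ and $\GL_n(\C)/\mu_k$ have the same character variety exactly when $k^g\equiv\pm1 \pmod n$. We also classify the compact moduli spaces, and we decide which of these varieties admit infinitesimal deformations.
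\end{abstract}

\maketitle

\section{Introduction}

Let $F_g$ be the free group on $g$ letters, and let $G$ be a connected reductive algebraic group over $\C$. A homomorphism $F_g\to G$ is a point of $G^g$, and $G$ acts on such points by simultaneous conjugation. The Geometric Invariant Theory quotient $\X(F_g,G):=G^g\q G$ is the {\it $G$--character variety} of $F_g$. It is the moduli space of flat $G$--bundles on any punctured surface with first Betti number $g$.

A good deal is known about these spaces one at a time. Lawton and Manon \cite{LM} proved that they are Gorenstein, and that they are factorial when the derived subgroup of $G$ is simply connected. Their singularities are studied in \cite{FL2,GLR}, and they deformation retract to the corresponding spaces for a maximal compact subgroup \cite{FL1}. However, the standard invariants forget much of the pair $(g,G)$. The space is simply connected for every semisimple $G$ (see \cite{BL}), and the varieties for $\SL_n(\C)$ and $\PGL_n(\C)$ have equal $E$--polynomials (see \cite{FNZ}).

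In this paper we decide when two of these spaces coincide. The answer turns out to be the same in the algebraic and the topological category. For a Lie group in place of its character variety, the topological question is classical; see \cite{Scheerer}.

Call a pair $(g,G)$ {\it admissible} if $G$ is non-abelian, and either $g\geqslant3$, or $g=2$ and the Lie algebra $\mathfrak g$ has no factor $\mathfrak{sl}_2$. Fix a maximal torus of $G$. We write $\Lambda_G$ for its cocharacter lattice, and $\alpha^\vee$ and $s_\alpha$ for the coroot and the reflection of a root $\alpha$. The Weyl group acts diagonally on $\Lambda_G^g$.

\begin{definition}\label{giso}
A $g$--isomorphism from $G$ to $H$ is a lattice isomorphism $f:\Lambda_G^g\to\Lambda_H^g$ for which there is a bijection $\pm\alpha\mapsto\pm\alpha'$, from the pairs of opposite roots of $G$ to those of $H$, such that
$$f\circ s_\alpha=s_{\alpha'}\circ f\qquad\text{and}\qquad f\big((\Z\alpha^\vee)^g\big)=(\Z\alpha'^\vee)^g.$$
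\end{definition}

A $1$--isomorphism is simply an isomorphism of root data. Our main result is the following. Varieties carry their Euclidean topology, and a simple group is allowed a finite center.

\begin{theorem}\label{maintheorem}
For admissible pairs $(g,G)$ and $(h,H)$ the following are equivalent:
\begin{enumerate}
\item $\X(F_g,G)$ and $\X(F_h,H)$ are isomorphic varieties;
\item $\X(F_g,G)\times\R^a$ and $\X(F_h,H)\times\R^b$ are homeomorphic for some $a,b\geqslant0$;
\item $g=h$, and $G$ is $g$--isomorphic to $H$.
\end{enumerate}
If $G$ is simple, simply connected or adjoint, these conditions force $G\cong H$. In general they do not: for $g=h$, $G=\GL_n(\C)$ and $H=\GL_n(\C)/\mu_k$ they hold if and only if $k^g\equiv\pm1\pmod n$.
\end{theorem}

Theorem \ref{classtheorem} lists all the groups $H$ that share a character variety with a given $G$. Admissibility cannot be dropped; see Example \ref{sharp}.

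The proof has three steps. In Section \ref{local-sec} we show that the local homology of $\X(F_g,G)$ in codimension two is the character group of the stabilizer. In Section \ref{abelian-sec} we use this to locate the torus-valued representations, and to recover from them a crystallographic group with a distinguished set of involutions. In Section \ref{iso-sec} we turn an isomorphism of these data into an isomorphism of varieties. The same steps classify the compact moduli spaces (Theorem \ref{compact}). Finally, Section \ref{def-sec} shows that the varieties of admissible pairs have no infinitesimal deformations, with two families of exceptions.

Several ideas come from earlier work. Kuttler and Reichstein \cite{KR} and Schwarz \cite{Schwarz} showed that algebraic automorphisms of many linear quotients permute the Luna strata; Proposition \ref{localhom} serves as a topological substitute. That proposition is modeled on the description of line bundles on quotients by characters \cite{KKV}. Popov \cite{Popov} used automorphisms of free groups to find non-isomorphic algebraic groups with the same underlying variety, and Lemma \ref{construct} adapts this device. Section \ref{def-sec} follows Schlessinger's depth argument \cite{Schlessinger}, which Christophersen and Kleppe \cite{CK} developed for reductive quotients.

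We do not determine the full automorphism group of $\X(F_g,G)$, and our results say nothing about its birational type.

\section{Local homology}\label{local-sec}

Throughout, $(g,G)$ is admissible. Put $R=G^g$ and $\X=\X(F_g,G)$, and let $PG=G/Z(G)$. The variety $\X$ is normal. Call $\rho\in R$ {\it good} if its orbit is closed and its stabilizer in $PG$ is trivial. The good points form an open set $R^\circ$. It is the full preimage of a smooth open set $\X^\circ\subset\X$, and $R^\circ\to\X^\circ$ is a principal $PG$--bundle by \cite{Luna}.

We will use one dimension count several times. If $C<G$ is a closed subgroup, then $PG\cdot C^g$ is the image of $G\times^CC^g$, and so
\begin{equation}\label{count}
\mathrm{codim}_R(PG\cdot C^g)\geqslant(g-1)\dim G/C.
\end{equation}

\begin{lemma}\label{codim}
The set $R\setminus R^\circ$ is covered by finitely many sets $PG\cdot C^g$, where $C$ is a maximal parabolic subgroup or the subgroup of $G$ fixed by a non-trivial semisimple element of $PG$. Both $R\setminus R^\circ$ and $\X\setminus\X^\circ$ have codimension at least $2$.
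\end{lemma}

\begin{proof}
If $\rho$ lies in no proper parabolic subgroup, then its orbit is closed and its stabilizer in $PG$ is finite; see \cite{Richardson}. If such a $\rho$ is not good, it is therefore fixed by a non-trivial semisimple $s\in PG$. After conjugation, the fixed subgroup of $s$ is generated by a given maximal torus, some root subgroups, and representatives of some Weyl group elements. So only finitely many conjugacy classes of subgroups occur.

These fixed subgroups have codimension at least $2$. A parabolic subgroup has codimension $1$ only if $\mathfrak g$ has a factor $\mathfrak{sl}_2$, and then $g\geqslant3$. Thus \eqref{count} gives the bound in $R$.

Suppose $\X\setminus\X^\circ$ contained a prime divisor. By normality it would be cut out by one equation near its generic point. Since $R\to\X$ is surjective, $R\setminus R^\circ$ would then contain a divisor as well, which we have just excluded.
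\end{proof}

For a point $y$ in a space $Y$ of finite topological dimension $D$, define
$$A(y)=H_{D-2}(Y,Y\setminus\{y\};\Z).$$
This group is preserved by homeomorphisms. By the K\"unneth formula it is also unchanged when $(Y,y)$ is replaced by $(Y\times\R^a,(y,t))$.

\begin{proposition}\label{localhom}
Let $\rho\in R$ have closed orbit, with stabilizer $S<PG$ and image $x\in\X$. Then $A(x)$ is isomorphic to the character group $\Hom(S,\C^*)$.
\end{proposition}

\begin{proof}
Let $d=\dim_\C\X$, and let $N$ be the normal space to the orbit at $\rho$. By Luna's slice theorem \cite{Luna}, the analytic germ $(\X,x)$ is isomorphic to $(N\q S,0)$. The \'etale maps in that theorem preserve stabilizers and closedness of orbits.

Let $N^\circ\subset N$ be the set of points with closed orbit and trivial stabilizer. By Lemma \ref{codim}, the complement of $N^\circ$ in $N$ and the complement $B$ of $N^\circ/S$ in $N\q S$ have complex codimension at least $2$ near the origin. Both are stable under scaling, so the same bound holds everywhere.

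Scaling also identifies $N\q S$ with the open cone over its link. Hence $A(x)$ is the Borel--Moore group $H^{BM}_{2d-2}(N\q S)$. As $\dim_\R B\leqslant2d-4$, the groups $H^{BM}_{2d-2}(B)$ and $H^{BM}_{2d-3}(B)$ vanish. The long exact sequence and Poincar\'e duality give
$$A(x)\cong H^{BM}_{2d-2}(N^\circ/S)\cong H^2(N^\circ/S;\Z).$$

The set $N^\circ$ is obtained from a vector space by removing a closed algebraic set of real codimension at least $4$, so it is $2$--connected. It is a principal $S$--bundle over $N^\circ/S$. Therefore the classifying map $N^\circ/S\to BS$ is an isomorphism on $H^2$. Finally, $H^2(BS;\Z)\cong\Hom(S,\C^*)$ for every reductive group $S$, connected or not.
\end{proof}

\begin{example}{\rm
Let $G=\SL_2(\C)$ and $g\geqslant3$. The stabilizer is trivial at an irreducible character, $\C^*$ at a non-central reducible character, and $\PGL_2(\C)$ at a central one. So $A(x)$ is $0$, $\Z$ and $0$ respectively. For $g=2$ the variety is $\C^3$, and the proposition fails.}
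\end{example}

\section{The abelian locus}\label{abelian-sec}

Let $T<G$ be the maximal torus, $\Lambda=\Lambda_G$, $W$ the Weyl group, and $r\geqslant1$ the rank of $PG$. Points of $T^g$ have closed orbits, and two of them are conjugate under $G$ only if they are conjugate under $W$. So the natural map $T^g/W\to\X$ is injective. It is finite, because its composition with $\X\to(G\q G)^g=(T/W)^g$ is finite. Hence it is a homeomorphism onto a closed set $\Y\subset\X$, which we call the {\it abelian locus}. Let $\Y^\circ\subset\Y$ be the image of the set where $W$ acts freely.

\subsection{Locating the abelian locus}

For $\rho=(t_1,\ldots,t_g)\in T^g$, let $W_\rho$ be its stabilizer in $W$, and let $\Phi_\rho$ be the set of roots with $\alpha(t_1)=\cdots=\alpha(t_g)=1$. The stabilizer $S<PG$ of $\rho$ has the usual description. Its identity component $S^0$ is reductive of rank $r$ with root system $\Phi_\rho$, and
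\begin{equation}\label{components}
S/S^0\cong W_\rho/W(\Phi_\rho).
\end{equation}

\begin{lemma}\label{recognize}
The rank of $A(x)$ is at most $r$ for all $x\in\X$, with equality exactly on $\Y^\circ$. The closure of $\Y^\circ$ is $\Y$.
\end{lemma}

\begin{proof}
For a reductive subgroup $S<PG$, the rank of $\Hom(S,\C^*)$ is the dimension of the center of $S$. This is at most $r$. If it equals $r$, then $S$ contains a maximal torus of $PG$ and centralizes it, so $S$ is that torus.

If the stabilizer of $\rho$ is $T/Z(G)$, then $\rho\in T^g$ and $W_\rho=1$. Conversely, if $\rho\in T^g$ and $W_\rho=1$, then $\Phi_\rho$ is empty and the stabilizer is $T/Z(G)$ by \eqref{components}. Proposition \ref{localhom} now gives the first claim. The second holds because $W$ acts faithfully on $T^g$.
\end{proof}

\subsection{The crystallographic group}

Write $T^g=V/\Lambda^g$ with $V=\Lambda^g\otimes\C$. The group
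$$\Pi=\Lambda^g\rtimes W$$
acts properly discontinuously on $V$ by $(\lambda,w)v=wv+\lambda$, and $\Y=V/\Pi$. If $v\in V$ lies over $\rho\in T^g$, its stabilizer $\Pi_v$ projects isomorphically onto $W_\rho$.

The fixed sets of the non-trivial elements of $\Pi$ form a locally finite family of affine subspaces of real codimension at least $2g\geqslant4$. Their complement is thus simply connected, and so is its intersection with any ball. It follows that
$$\pi_1(\Y^\circ)\cong\Pi.$$
It also follows that the image $y\in\Y$ of $v$ has a basis of neighborhoods $U$, the images of small balls about $v$, with the following property: $U\cap\Y^\circ$ is connected, and the image of its fundamental group in $\Pi$ is conjugate to $\Pi_v$. We call this conjugacy class of subgroups the {\it local group} at $y$.

The space $\Y$ alone does not see the coroots. For instance, it is the same for $\mathrm{Sp}_{2n}(\C)$ and $\mathrm{SO}_{2n+1}(\C)$. To find them we use the ambient local homology a second time. Call an involution $\gamma\in\Pi$ a {\it root involution} if $\langle\gamma\rangle$ represents the local group at some $y\in\Y$ for which $A(y)$, computed in $\X$, is torsion-free.

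\begin{lemma}\label{involutions}
The root involutions are the elements $(\lambda,s_\alpha)$ with $\alpha$ a root and $\lambda\in(\Z\alpha^\vee)^g$.
\end{lemma}

\begin{proof}
Let $v\in V$ lie over $\rho\in T^g$ and $y\in\Y$, and suppose $\Pi_v$ has order $2$. Since $W(\Phi_\rho)\subset W_\rho$, there are two cases.

If $\Phi_\rho$ is empty, the stabilizer $S$ has two components by \eqref{components}. Then $S$ has a character of order $2$, and $A(y)$ has torsion.

Otherwise $\Phi_\rho=\{\pm\alpha\}$ and $W_\rho=\langle s_\alpha\rangle$. Then $S$ is connected, and $A(y)$ is torsion-free. In this case $n:=(\alpha(v_1),\ldots,\alpha(v_g))$ lies in $\Z^g$, and $\Pi_v$ is generated by $(\lambda,s_\alpha)$ with
$$\lambda=v-s_\alpha v=(n_1\alpha^\vee,\ldots,n_g\alpha^\vee).$$

So every root involution has the stated form. Conversely, given $\alpha$ and $n\in\Z^g$, take a general point $v$ of the affine subspace defined by $\alpha(v_j)=n_j$ for all $j$. An element of $\Pi_v$ fixes this whole subspace, so its linear part fixes $\ker\alpha$ pointwise and is $1$ or $s_\alpha$. Hence $\Pi_v$ has order $2$, and we are in the second case.
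\end{proof}

\begin{proposition}\label{necessary}
Condition $(2)$ of Theorem \ref{maintheorem} implies condition $(3)$.
\end{proposition}

\begin{proof}
We mark the objects attached to $(h,H)$ with primes. Let $\psi:\X\times\R^a\to\X'\times\R^b$ be a homeomorphism. It preserves the groups $A(y)$. By Lemma \ref{recognize} it carries $\Y^\circ\times\R^a$ onto $\Y'^\circ\times\R^b$, and $\Y\times\R^a$ onto $\Y'\times\R^b$. So it induces an isomorphism $\theta:\Pi\to\Pi'$, defined up to conjugation.

The Euclidean factors do not affect local groups. By continuity, $\theta$ sends the local group at a point into the local group at its image, up to conjugacy. The same is true of $\theta^{-1}$. As these groups are finite, $\theta$ matches them exactly. Consequently $\theta$ is a bijection on root involutions.

The subgroup $\Lambda^g$ is the set of elements of $\Pi$ with finitely many conjugates. Hence $\theta$ restricts to an isomorphism $f:\Lambda^g\to\Lambda'^h$, and it induces an isomorphism $w\mapsto w'$ of Weyl groups with $f\circ w=w'\circ f$. By Lemma \ref{involutions}, this isomorphism gives a bijection $s_\alpha\mapsto s_{\alpha'}$ of root reflections.

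By the same lemma, $(\Z\alpha^\vee)^g$ is the set of products of two root involutions lying over $s_\alpha$. Therefore $f\big((\Z\alpha^\vee)^g\big)=(\Z\alpha'^\vee)^h$. Since $G$ has at least one root, comparing ranks gives $g=h$. Thus $f$ is a $g$--isomorphism.
\end{proof}

\section{Homeomorphic character varieties are isomorphic}\label{iso-sec}

\subsection{Constructing isomorphisms}

Write $G=\tilde G/K$, where
$$\tilde G=G_1\times\cdots\times G_m\times Z.$$
Here the $G_i$ are simple and simply connected, $Z\cong(\C^*)^c$ is the identity component of $Z(G)$, and $K$ is finite and central. The maximal torus $\tilde T=T_1\times\cdots\times T_m\times Z$ over $T$ has cocharacter lattice
$$\tilde\Lambda=Q_1\oplus\cdots\oplus Q_m\oplus\Lambda^W,$$
where $Q_i$ is the coroot lattice of $G_i$. Inside $\tilde T=(\Lambda\otimes\C)/\tilde\Lambda$ we have $K=\Lambda/\tilde\Lambda$. The group
$$\mathcal G_g=\GL_g(\Z)^m\times\GL_{cg}(\Z)$$
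acts on $\tilde T^g$. Its $i$--th factor acts on $Q_i^g=Q_i\otimes\Z^g$ through $\Z^g$, and its last factor is the automorphism group of the torus $Z^g$.

\begin{lemma}\label{construct}
Let $K'<\tilde G$ be a finite central subgroup, and suppose $M\in\mathcal G_g$ satisfies $M(K^g)=K'^g$. Then there is an isomorphism $\X(F_g,G)\to\X(F_g,\tilde G/K')$ which is induced by $M$ on the abelian loci.
\end{lemma}

\begin{proof}
Write $M=(M_1,\ldots,M_m,M_0)$. The map $\mathrm{Aut}(F_g)\to\GL_g(\Z)$ is surjective, so for each $i$ there is a basis $w_1,\ldots,w_g$ of $F_g$ whose matrix of exponent sums is $M_i$. Evaluating these words defines an automorphism of the variety $G_i^g$. It commutes with conjugation and restricts to $M_i$ on $T_i^g$.

Let $\Psi$ be the automorphism of $\tilde G^g$ given by these maps on the $G_i^g$ and by $M_0$ on $Z^g$. For $z\in Z(\tilde G)^g$ we have $\Psi(z\rho)=M(z)\Psi(\rho)$. Hence $\Psi$ descends to a conjugation-equivariant isomorphism $\tilde G^g/K^g\to\tilde G^g/K'^g$. Now pass to the quotients by conjugation.
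\end{proof}

The point of this construction is that different automorphisms of $F_g$ may be used on different factors.

\begin{lemma}\label{normalform}
Let $f$ be a $g$--isomorphism from $G$ to $H$. Then there is an identification $H=\tilde G/K'$ under which $f$ becomes an element $M\in\mathcal G_g$ with $M(K^g)=K'^g$.
\end{lemma}

\begin{proof}
Decompose $H=\tilde H/K'$ in the same way as $G$. Join two root reflections by an edge if they do not commute. The components of this graph correspond to the simple factors. So $f$ matches the simple factors of $G$ and $H$, and after renumbering $f(Q_i^g)=Q_i'^g$.

Identify the two Weyl groups by means of $f$. The representations $Q_i\otimes\Q$ and $Q'_i\otimes\Q$ are absolutely irreducible, and they are isomorphic because their $g$--th powers are. Hence $\Hom_W(Q_i,Q_i')$ is infinite cyclic, with a generator $\phi_i$. On $Q_i^g$ we then have $f=\phi_i\otimes M_i$ for an integer matrix $M_i$. Taking determinants shows that $\phi_i$ is bijective and $M_i\in\GL_g(\Z)$.

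By Definition \ref{giso}, $\phi_i(\alpha^\vee)=\pm\alpha'^\vee$, and $\phi_i$ intertwines $s_\alpha$ and $s_{\alpha'}$. So $\phi_i$ is an isomorphism of root data. It is therefore induced by an isomorphism from $G_i$ to the $i$--th factor of $\tilde H$.

Finally, $f$ maps $(\Lambda^W)^g$ onto $(\Lambda'^{W'})^g$. The central tori thus have equal dimension, and we identify them in any way. Now $\tilde H=\tilde G$ and $f\in\mathcal G_g$. Since $f(\Lambda^g)=\Lambda'^g$, it carries $K^g=\Lambda^g/\tilde\Lambda^g$ onto $K'^g$.
\end{proof}

Lemmas \ref{construct} and \ref{normalform} show that $(3)$ implies $(1)$ in Theorem \ref{maintheorem}, and $(1)$ clearly implies $(2)$. With Proposition \ref{necessary}, the three conditions are equivalent. In fact the isomorphism can be chosen to match a given homeomorphism.

\begin{corollary}
For every homeomorphism $\X(F_g,G)\to\X(F_h,H)$ between the varieties of admissible pairs, there is an isomorphism of varieties that induces the same map $\pi_1(\Y^\circ)\to\pi_1(\Y'^\circ)$, up to conjugation.
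\end{corollary}

\begin{proof}
Let $\theta$ and $f$ be as in the proof of Proposition \ref{necessary}. The first cohomology of a finite group with coefficients in a rational vector space vanishes. So there is $\beta\in\Lambda'^g\otimes\Q$ with $\theta(0,w)=(\beta-w'\beta,w')$ for all $w$. In other words, $\theta$ is conjugation by the affine map $v\mapsto f(v)+\beta$.

Each $\theta(0,s_\alpha)$ is a root involution, so every root of $H$ takes integer values on the entries of $\beta$. Thus $\beta$ defines an element of $Z(H)^g$. Compose the isomorphism given by Lemmas \ref{construct} and \ref{normalform} with multiplication by this element.
\end{proof}

\subsection{The class group}

We now find all groups with the same character variety as $G$. Choose an integer $N\geqslant2$ that annihilates $K$ and all the $Z(G_i)$. The $N$--torsion subgroup $J$ of $Z(\tilde G)$ is a left module over the finite ring
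$$B=(\Z/N)^m\times\mathrm{Mat}_c(\Z/N),$$
where the last factor is omitted if $c=0$. Let $E=\{e\in B\ |\ eK\subset K\}$, a subring of $B$. Let $\ell$ be the number of factors of $B$. Taking determinants in each factor defines homomorphisms $\det:\GL_j(B)\to((\Z/N)^*)^\ell$ for all $j\geqslant1$. Set
$$C(G)=((\Z/N)^*)^\ell\,\big/\,\{\pm1\}^\ell\cdot\det(E^*).$$
For $u\in B^*$, let $[u]\in C(G)$ be the class of $\det u$.

\begin{theorem}\label{classtheorem}
Let $(g,G)$ and $(g,H)$ be admissible. Then $\X(F_g,H)\cong\X(F_g,G)$ if and only if $H\cong\tilde G/uK$ for some $u\in B^*$ with $[u]^g=1$. Moreover, $\tilde G/uK\cong G$ whenever $[u]=1$.
\end{theorem}

\begin{proof}
Since $\SL_j(\Z)\to\SL_j(\Z/N)$ is surjective, the image of $\mathcal G_g$ in $\GL_g(B)$ consists of the matrices with determinant in $\{\pm1\}^\ell$.

Suppose $[u]^g=1$, and choose $e\in E^*$ with $\det(u)^g\det(e)\in\{\pm1\}^\ell$. Then $\mathrm{diag}(ue,u,\ldots,u)$ lifts to some $M\in\mathcal G_g$, and $M(K^g)=(uK)^g$. Lemma \ref{construct} gives the isomorphism of character varieties.

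If $[u]=1$, the same argument gives $M\in\mathcal G_1$ with $MK=uK$. Each $G_i$ has an automorphism that inverts $T_i$, so $M$ extends to an automorphism of $\tilde G$. Hence $\tilde G/uK\cong G$.

Conversely, suppose the character varieties are isomorphic. By Proposition \ref{necessary} and Lemma \ref{normalform}, we have $H=\tilde G/K'$ and $M(K^g)=K'^g$ for some $M\in\mathcal G_g$. In particular $K'\subset J$.

Consider the additive category of pairs $(P,L)$, where $P$ is a finitely generated projective right $B$--module and $L$ is a subgroup of $P\otimes_BJ$. Morphisms are the $B$--linear maps that respect the subgroups. Idempotents split and morphism sets are finite, so the Krull--Schmidt theorem holds in this category; see \cite{Krause}. The reduction $\overline M\in\GL_g(B)$ is an isomorphism $(B,K)^{\oplus g}\to(B,K')^{\oplus g}$. It follows that $(B,K)\cong(B,K')$, that is, $K'=uK$ for some $u\in B^*$.

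The matrix $u^{-1}\overline M$ maps $K^g$ onto itself, so it lies in $\GL_g(E)$. As $E$ is finite, it is semilocal, and $\GL_g(E)$ is generated by elementary matrices and $\GL_1(E)$; see \cite{Bass}. Thus $\det(u)^{-g}\det\overline M\in\det(E^*)$, which says that $[u]^g=1$.
\end{proof}

\begin{corollary}\label{torelli}
If $g$ is prime to $|C(G)|$, then among admissible pairs the topological space $\X(F_g,G)$ determines both $g$ and $G$. This holds for every $g$ when $G$ is a direct product of simple groups and a torus.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{necessary} and Theorem \ref{classtheorem}, given the equivalence proved above. For a direct product, $K$ is a product of subgroups of the $Z(G_i)$. So $E=B$, and $C(G)$ is trivial.
\end{proof}

Simple, simply connected and adjoint groups are all direct products of this kind.

\begin{example}\label{gln}{\rm
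Let $G=\GL_n(\C)$. Then $\tilde G=\SL_n(\C)\times\C^*$ and $K=\{(\zeta,\zeta^{-1})\ |\ \zeta^n=1\}$. Take $N=n$. The ring $E$ is the diagonal in $B=(\Z/n)^2$, so $C(G)\cong(\Z/n)^*/\{\pm1\}$.

The subgroups $uK$ are the groups $K_k=\{(\zeta,\zeta^{-k})\ |\ \zeta^n=1\}$ with $k$ prime to $n$, and $(x,t)\mapsto t^{1/k}x$ identifies $\tilde G/K_k$ with $\GL_n(\C)/\mu_k$. An isomorphism $\tilde G/K_k\to\tilde G/K_l$ lifts to an automorphism of $\tilde G$, which acts by a sign on the center of each factor. So it exists exactly when $k\equiv\pm l\pmod n$. By Theorem \ref{classtheorem},
$$\X(F_g,\GL_n(\C)/\mu_k)\cong\X(F_g,\GL_n(\C))\iff k^g\equiv\pm1\pmod n.$$
If $k$ is not prime to $n$ then both sides fail, since the derived subgroup of $\GL_n(\C)/\mu_k$ is not simply connected.

For instance, $\GL_5(\C)$ and $\GL_5(\C)/\{\pm1\}$ have isomorphic character varieties when $g$ is even. When $g\geqslant3$ is odd, the two varieties are not even homeomorphic.}
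\end{example}

Corollary \ref{torelli} and Example \ref{gln} complete the proof of Theorem \ref{maintheorem}.

\begin{example}{\rm
The phenomenon also occurs for semisimple groups. For $k$ prime to $n$, let $H_k$ be the quotient of $\SL_n(\C)\times\SL_n(\C)$ by $\{(\zeta,\zeta^k)\ |\ \zeta^n=1\}$. Again $C(H_1)\cong(\Z/n)^*/\{\pm1\}$, and $H_k\cong H_l$ exactly when $l\equiv\pm k^{\pm1}\pmod n$. So $H_k$ and $H_1$ have the same character variety exactly when $k^g\equiv\pm1\pmod n$.}
\end{example}

\begin{example}\label{sharp}{\rm
Theorem \ref{maintheorem} fails without admissibility. For $g=1$, every simply connected group of rank $r$ gives $\C^r$. For $g=2$, the functions $\mathrm{tr}\,x$, $\mathrm{tr}\,y$, $\mathrm{tr}\,xy$, $\det x$ and $\det y$ give
$$\X(F_2,\GL_2(\C))\cong\C^3\times(\C^*)^2\cong\X(F_2,\SL_2(\C)\times\C^*).$$
These two groups are not $2$--isomorphic, since by Lemma \ref{normalform} a $g$--isomorphism preserves the order of $K$.}
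\end{example}

\subsection{The compact case}

Let $G_c<G$ be a maximal compact subgroup, and let $\X(F_g,G_c)=G_c^g/G_c$.

\begin{theorem}\label{compact}
Suppose $(g-1,G)$ and $(h-1,H)$ are admissible. Then $\X(F_g,G_c)$ and $\X(F_h,H_c)$ are homeomorphic if and only if $\X(F_g,G)\cong\X(F_h,H)$.
\end{theorem}

\begin{proof}
The map $\Psi$ in Lemma \ref{construct} preserves $\tilde G_c^g$. So condition $(3)$ of Theorem \ref{maintheorem} yields a homeomorphism of the compact spaces. For the converse, we check that the arguments of Sections \ref{local-sec} and \ref{abelian-sec} apply to $\X(F_g,G_c)$.

The real form of \eqref{count} shows that the points of $G_c^g$ with non-trivial stabilizer in $PG_c$ have real codimension at least $2(g-1)\geqslant4$. Those with finite stabilizer have the same codimension in the quotient. A point with infinite stabilizer is fixed by a circle, so it is conjugate into $L_c^g$ for a Levi subgroup $L$ of a maximal parabolic $P$. The space $L_c^g/L_c$ has dimension $(g-1)\dim L+\dim Z(L)$. Its image in $\X(F_g,G_c)$ therefore has codimension at least $2(g-1)\dim G/P-1$, and by our hypothesis this is at least $5$.

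So the non-free locus has real codimension at least $4$ both in $G_c^g$ and in the quotient. The free part of the quotient is an orientable manifold, because $PG_c$ is connected. The proof of Proposition \ref{localhom}, with the differentiable slice theorem in place of Luna's, now gives $A(x)\cong\Hom(S,\mathrm U(1))$ for the compact stabilizer $S$.

In Section \ref{abelian-sec}, replace $V$ by $\Lambda^g\otimes\R$. The fixed subspaces have real codimension at least $g\geqslant3$, so their complement is still simply connected, also within any ball. The proofs of Lemmas \ref{recognize} and \ref{involutions} and of Proposition \ref{necessary} are otherwise unchanged. They give condition $(3)$.
\end{proof}

\section{Deformations}\label{def-sec}

We end with the infinitesimal counterpart of Theorem \ref{maintheorem}. First order deformations of the normal affine variety $\X$ are classified by $T^1_\X=\mathrm{Ext}^1(\Omega_\X,\mathcal O_\X)$, and $\X$ is called {\it rigid} if this module vanishes.

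\begin{theorem}\label{rigid}
Let $(g,G)$ be admissible. Then $\X(F_g,G)$ fails to be rigid exactly when $g=3$ and $\mathfrak g$ has a factor $\mathfrak{sl}_2$, or $g=2$ and $\mathfrak g$ has a factor $\mathfrak{sl}_3$.
\end{theorem}

\begin{proof}
The two listed cases are those in which some maximal parabolic $P$ satisfies $(g-1)\dim G/P=2$. Given such a $P$, choose $\rho$ generating a Zariski dense subgroup of a Levi factor. Its orbit is closed and its stabilizer in $PG$ is $\C^*$. The non-zero weights on the slice are $1,1,-1,-1$. By Luna's theorem, $\X$ is \'etale locally the product of an affine space and the quadric cone $xy=zw$. Hence $T^1_\X\neq0$.

Now suppose we are in neither case, so $(g-1)\dim G/P\geqslant3$ for all $P$. Let $C$ be the subgroup of $G$ fixed by a non-trivial semisimple element of $PG$, or the centralizer of a non-zero element of $[\mathfrak g,\mathfrak g]$. Then $\dim G/C\geqslant2$, and $\dim G/C\geqslant4$ unless $\mathfrak g$ has a factor $\mathfrak{sl}_2$. In the latter event $g\geqslant4$. So $(g-1)\dim G/C\geqslant4$ always. By Lemma \ref{codim} and \eqref{count}, $\Sigma=R\setminus R^\circ$ has codimension at least $3$.

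Let $\Sigma'\subset\Sigma$ be the closed set of points with infinite stabilizer. Such a point centralizes a non-zero element of $[\mathfrak g,\mathfrak g]$, which we may take to be semisimple or nilpotent. Centralizers of these elements fall into finitely many conjugacy classes. Hence $\Sigma'$ has codimension at least $4$.

The infinitesimal action gives an exact sequence
$$0\to[\mathfrak g,\mathfrak g]\otimes\mathcal O_R\to T_R\to\mathcal Q\to0.$$
The sheaf $\mathcal Q$ is locally free off $\Sigma'$, and has projective dimension at most $1$ everywhere. By the Auslander--Buchsbaum formula it has depth at least $3$ at every scheme point of $\Sigma$. As $R$ is affine, $H^1(R^\circ,\mathcal Q)\cong H^2_\Sigma(R,\mathcal Q)=0$. On $R^\circ$, the sheaf $\mathcal Q$ is the pullback of the tangent sheaf of $\X^\circ$. Taking invariants gives $H^1(\X^\circ,T_{\X^\circ})=0$.

So every extension $0\to\mathcal O_\X\to\mathcal E\to\Omega_\X\to0$ has a retraction $\mathcal E\to\mathcal O_\X$ over $\X^\circ$. The retraction extends to all of $\X$, by normality and Lemma \ref{codim}. Thus $T^1_\X=0$.
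\end{proof}

In \cite{LM} the complete intersection cases are recorded for $G=\SL_n(\C)$. Theorem \ref{rigid} gives a statement for every type.

\begin{corollary}
If $(g,G)$ is admissible and is not one of the exceptions in Theorem \ref{rigid}, then $\X(F_g,G)$ is singular, and it is not a local complete intersection at any singular point.
\end{corollary}

\begin{proof}
By Lemma \ref{recognize}, $A(x)\neq0$ on $\Y^\circ$, so $\X$ is not a manifold there. At a point where $\X$ is a local complete intersection, $\Omega_\X$ has projective dimension at most $1$. The vanishing of $\mathrm{Ext}^1(\Omega_\X,\mathcal O_\X)$ then forces $\Omega_\X$ to be free at that point, so the point is smooth.
\end{proof}

\end{document}
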